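\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\e}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Probabilistically nilpotent groups: a short proof]
{A short proof that probabilistically nilpotent groups are virtually nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalev proved that a finitely generated residually finite group satisfies
$[x_1,\ldots,x_k]=1$ with positive probability precisely when it is virtually
nilpotent of class less than $k$. We deduce this from one counting inequality,
which rests on Lagrange's theorem alone. Finite generation plays no part.
The argument also applies to compact groups, where it answers a question of
Martino, Tointon, Valiunas and Ventura.
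\end{abstract}

\maketitle

\section{Introduction}

Groups in which many pairs of elements commute are close to being abelian.
Peter Neumann \cite{N} made this precise for finite groups, L\'evai and Pyber
\cite{LP} for profinite groups, and Hofmann and Russo \cite{HR} for compact
groups. Shalev \cite{S} obtained an analogue for longer commutators, and our
purpose is to give a simpler proof of his theorem.

Write $[x,y]=x^{-1}y^{-1}xy$, and let $w_k=[x_1,\ldots,x_k]$ be the word given by
$w_1=x_1$ and $w_k=[w_{k-1},x_k]$. For a finite group $G$, let $P_{G,w_k}(g)$ be
the probability that $w_k$ takes the value $g$ at $k$ independent uniform
elements of $G$, and put
\[
Pr_k(G)=P_{G,w_k}(1).
\]
If $N\lhd G$, then $Pr_k(G/N)$ is the probability that $w_k$ takes a value in $N$.
We call $w_k$ a \emph{probabilistic identity} of a residually finite group
$\Gamma$ if $Pr_k$ is bounded away from zero on the finite quotients of $\Gamma$.
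The lower central series is denoted by $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$,
so nilpotency of class less than $k$ means $\gamma_k(G)=1$.

\begin{thm}\label{main}
For a residually finite group $\Gamma$ and an integer $k\ge1$, the following
are equivalent.

{\rm (i)} The word $w_k$ is a probabilistic identity of $\Gamma$.

{\rm (ii)} Some normal subgroup $\Delta$ of finite index in $\Gamma$ satisfies
$\gamma_k(\Delta)=1$.
\end{thm}

For finitely generated $\Gamma$ this is the main theorem of \cite{S}. The general
case is due to Martino, Tointon, Valiunas and Ventura \cite[Theorem 1.19]{MTVV}.

The earlier proofs are of two kinds. Shalev shows, by a Markov-type estimate, that
a value of $w_{k-1}$ has a centralizer of bounded index with probability bounded
away from zero. He takes a normal subgroup $N$ lying in all subgroups of that
bounded index, and applies induction to $G/C_G(N)$. Finite generation and a theorem
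on varieties then bound the index of $N$. Variants appear in
\cite[Section 2]{MTVV}, where the last step is done by counting subgroups, and in
Palac\'in's model-theoretic treatment \cite{P}.

Proofs of the second kind dispense with finite generation at the price of further
tools. The one in \cite{MTVV} first establishes the submultiplicativity
$Pr_k(G)\le Pr_k(N)Pr_k(G/N)$. Abdollahi and Soleimani Malekan \cite{AS2} prove a
gap theorem for commutators of elements chosen from cosets, and combine it either
with a density lemma for Haar measure or with a relative form of
submultiplicativity.

We keep Shalev's induction through $G/C_G(N)$, but choose $N$ differently:
\emph{any $N$ for which $Pr_k(\Gamma/N)$ is less than twice its infimum will do.}
Such a subgroup exists, and has finite index, by the definition of an infimum.
It works because an element that fails to centralize $N$ commutes with at least
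twice as many elements modulo $N$ as it does in the group itself. Thus we never
bound the index of a centralizer or count subgroups, and we need no gap theorem,
submultiplicativity or measure theory.

The doubling observation is recorded in Lemma \ref{double}. Its special case $N=G$
is well known: it goes back to Gustafson's argument \cite{Gu} for $k=2$, and a
version for cosets is used in \cite[Section 2]{AS2}. Centralizers in $G$ and in
$G/N$ are also compared in the proofs of submultiplicativity in \cite{Ga} and
\cite{AS2}. What we add is the inequality for arbitrary $N$, and the choice of $N$
that it permits.

The same reasoning applies to compact groups, with probabilities defined by the
normalized Haar measure.

\begin{thm}\label{compact}
A compact Hausdorff group $G$ with $Pr_k(G)>0$ has an open normal subgroup which
is nilpotent of class less than $k$.
\end{thm}

This answers \cite[Question 1.20]{MTVV}. The answer was known for $k=2$ \cite{HR},
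for $k=3$ \cite{AS1}, for profinite groups \cite{MTVV} and for Lie groups
(see \cite{AS2}, which contains further partial results). We know of no earlier
proof in general.

Our choice of $N$ gives no bound on the index of $\Delta$, and without a bound on
the number of generators there is none in terms of $k$ and the probability
\cite{LP, MTVV}. Shalev does obtain a bound for $d$-generated groups. It is not
needed for Theorem \ref{main}, but for completeness we include it, with a
condensed version of his argument.

\begin{thm}[Shalev]\label{effective}
Let $\Gamma$ be residually finite and let $\e>0$. Assume that each finite quotient
$H$ of $\Gamma$ contains an element $h$ with $P_{H,w_k}(h)\ge\e$. Put
$n=\lfloor k/\e\rfloor$, and let $\Delta$ be the intersection of the kernels of all
homomorphisms $\Gamma\to S_n$. Then $\gamma_k(\Delta)=1$. If $\Gamma$ or its
profinite completion has $d$ generators, then $|\Gamma:\Delta|$ divides
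$n!^{n!^d}$.
\end{thm}

\section{Proofs}

The whole proof of Theorem \ref{main} consists of the next lemma and proposition.
The other two theorems are proved afterwards.

\begin{lem}\label{double}
If $N$ is a normal subgroup of a finite group $G$ and $k\ge2$, then
\[
2Pr_k(G)\le Pr_k(G/N)+Pr_{k-1}(G/C_G(N)).
\]
\end{lem}

\begin{proof}
For $u\in G$ consider the subgroups
\[
A=\{x\in G:[u,x]=1\}\quad\le\quad B=\{x\in G:[u,x]\in N\}.
\]
If $u\notin C_G(N)$, then $N$ lies in $B$ but not in $A$, so $2|A|\le|B|$ by
Lagrange's theorem. If $u\in C_G(N)$, we still have $2|A|\le|B|+|G|$. Now put
$u=[g_1,\ldots,g_{k-1}]$, divide by $|G|$, and average over
$g_1,\ldots,g_{k-1}\in G$.
\end{proof}

\begin{prop}\label{family}
Let $\M$ be a non-empty family of finite index normal subgroups of a group
$\Gamma$, closed under finite intersections, and suppose that
\[
\e=\inf_{M\in\M}Pr_k(\Gamma/M)>0.
\]
Then $\Gamma$ has a finite index normal subgroup $\Delta$ such that
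$\gamma_k(\Delta)\le M$ for all $M\in\M$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=1$, then $|\Gamma:M|\le1/\e$ for all $M\in\M$, and
a member $\Delta$ of $\M$ of largest index is contained in all the others.

Let $k\ge2$, and choose $N\in\M$ with $Pr_k(\Gamma/N)<2\e$. Since $\M$ is closed
under intersections, it suffices to treat the members $M\le N$. For each of them
put
\[
M^*=\{u\in\Gamma:[u,N]\le M\},
\]
the preimage of the centralizer of $N/M$ in $\Gamma/M$. The subgroups $M^*$ are
normal of finite index, and $M_1^*\cap M_2^*=(M_1\cap M_2)^*$. Lemma \ref{double},
applied to $N/M\lhd\Gamma/M$, gives
\[
Pr_{k-1}(\Gamma/M^*)\ge2\e-Pr_k(\Gamma/N),
\]
and the right hand side is positive and independent of $M$. By induction there is
a finite index normal subgroup $\Delta_0$ with $\gamma_{k-1}(\Delta_0)$ contained
in every $M^*$. Then $\Delta=\Delta_0\cap N$ satisfies
\[
\gamma_k(\Delta)=[\gamma_{k-1}(\Delta),\Delta]\le[M^*,N]\le M. \qedhere
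\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, apply Proposition \ref{family} to the family of all finite index
normal subgroups of $\Gamma$. Their intersection is trivial, so (ii) follows.
If (ii) holds, then $k$ random elements of any finite quotient all lie in the image
of $\Delta$ with probability at least $|\Gamma:\Delta|^{-k}$, which gives (i).
\end{proof}

For compact groups we replace the choice of a finite quotient by the choice of a
neighbourhood of $1$. We use the regularity of Haar measure and Fubini's theorem,
which holds for Borel sets in a Radon product \cite[Section 7.4]{F}.

\begin{proof}[Proof of Theorem \ref{compact}]
We use induction on $k$. If $k=1$, then points have positive measure, so $G$ is
finite and the trivial subgroup is open.

Let $k\ge2$. The distribution of $w_k$ is a regular measure on $G$, being the image
of Haar measure under a continuous map. Hence $1$ has an open neighbourhood $U$
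with $\Prob(w_k\in U)<2Pr_k(G)$. By compactness, $1$ has an open neighbourhood $V$
such that $[u,v]\in U$ for all $u\in G$ and $v\in V$. The subgroup
$\langle V\rangle$ is open, hence of finite index, so its normal core $N$ is open.
Put $C=C_G(N)$, a closed normal subgroup.

If $u\notin C$, then $u$ fails to commute with some $v\in V$. Since $[u,cv]=[u,v]$
for $c\in C_G(u)$, the set $\{x:[u,x]\in U\}$ contains the two disjoint cosets
$C_G(u)$ and $C_G(u)v$. Its measure is therefore at least twice that of $C_G(u)$.
Averaging as in Lemma \ref{double}, we obtain
\[
2Pr_k(G)\le\Prob(w_k\in U)+Pr_{k-1}(G/C).
\]
Thus $Pr_{k-1}(G/C)>0$. By induction $G$ has an open normal subgroup $\Delta_0$
with $\gamma_{k-1}(\Delta_0)\le C$, and then $\gamma_k(\Delta_0\cap N)\le[C,N]=1$.
\end{proof}

It remains to recover the effective statement.

\begin{proof}[Proof of Theorem \ref{effective}]
Fix $n$. We claim that, for every $j\ge1$, if a normal subgroup $N$ of a finite
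group $G$ lies in all subgroups of index at most $n$, and $\gamma_j(N)\ne1$, then
$Pr_j(G)\le j/(n+1)$.

For $j=1$ the trivial subgroup does not contain $N$, so $|G|\ge n+1$. Let $j\ge2$
and $C=C_G(N)$. If $u\notin C$, then $C_G(u)$ does not contain $N$, so it has index
at least $n+1$. Hence
\[
Pr_j(G)\le Pr_{j-1}(G/C)+1/(n+1).
\]
Now $NC/C$ lies in all subgroups of index at most $n$ in $G/C$, and
$\gamma_{j-1}(NC/C)\ne1$ because $[\gamma_{j-1}(N),N]\ne1$. The claim follows by
induction on $j$.

Let $H$ be a finite quotient of $\Gamma$. The solutions $x$ of an equation
$[u,x]=h$, if there are any, form a coset of $C_H(u)$. Therefore
$Pr_k(H)\ge P_{H,w_k}(h)$ for all $h\in H$ (with equality if $k=1$), and so
$Pr_k(H)\ge\e>k/(n+1)$. The action on cosets shows that $\Delta$ lies in every
subgroup of index at most $n$ in $\Gamma$, so its image in $H$ has the same
property in $H$. By the claim, $\gamma_k(\Delta)$ has trivial image in $H$. As
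$\Gamma$ is residually finite, $\gamma_k(\Delta)=1$.

Finally, in the $d$-generated case there are at most $n!^d$ homomorphisms
$\Gamma\to S_n$, so $\Gamma/\Delta$ embeds in a direct product of $n!^d$ copies of
$S_n$.
\end{proof}

\section{Related problems}

We end with two questions that the argument does not reach.

Lemma \ref{double} uses nothing about $w_{k-1}$, and it holds with the same proof
for any word of the form $[w,x]$, where the variable $x$ does not occur in $w$.
It does matter that $x$ is uniformly distributed, since this is what brings in
Lagrange's theorem. The derived words, about which Shalev asks in
\cite[Section 3]{S}, do not have this form in general. The first case is the
following.

\begin{prob}
Must a residually finite group with the probabilistic identity
$[[x_1,x_2],[x_3,x_4]]$ be virtually metabelian?
\end{prob}

Proposition \ref{family} says nothing about a single finite group. The next problem
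was raised in \cite[Question 1.10]{MTVV}. It is settled for $k=2$ by Neumann's
theorem, and the case $k=3$ is treated by Eberhard and Shumyatsky \cite{ES}.

\begin{prob}
For $k\ge4$, describe the finite groups $G$ with $Pr_k(G)\ge\e$, with bounds that
depend only on $k$ and $\e$.
\end{prob}

\end{document}
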